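\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{bm}
\usepackage{tikz}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\newcommand{\ba}{\bm{a}}
\newcommand{\bu}{\bm{u}}
\newcommand{\bdel}{\bm{\delta}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\res}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\hC}{\widehat C}

\title{Slit-slide-sew bijections beyond quasiconstellations:\\ the exact range of degree transfer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bettinelli and Korkotashvili gave a slit-slide-sew proof of an identity that transfers one degree between two faces of a constellation or quasiconstellation, and left one case open. We determine all the residues modulo~$p$ of the face degrees for which this identity holds among plane $p$-hypermaps, and we prove it bijectively for all of them. This includes the open case, as well as families with arbitrarily many faces whose degree is not a multiple of~$p$.

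The bijection comes from an involution that slits a hypermap along two geodesics, reflects one of the two pieces, and sews back. To show that its range cannot be enlarged, we establish a transfer identity with a quadratic term, valid for all degrees.

We also prove that the formula of slicings is an upper bound on the number of $p$-hypermaps with any prescribed face degrees, and we find all the cases of equality. In these cases, our bijections yield a uniform growth algorithm.
\end{abstract}

\section{Introduction}

Slit-slide-sew bijections modify the face degrees of a plane map by cutting it along a geodesic and gluing it back with a shift. They were introduced by Bettinelli \cite{Bet14,Bet20} and carried over to constellations and quasiconstellations by Bettinelli and Korkotashvili~\cite{BK}. We take up the latter work and find out exactly how far its identities extend.

\paragraph{Hypermaps.}
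A \emph{hypermap} is a plane map with \emph{dark} and \emph{light} faces, every edge being incident to one face of each shade. We fix $p\ge2$ and speak of a \emph{$p$-hypermap} when all dark faces have degree~$p$. A light face is \emph{flawed} if $p$ does not divide its degree. \emph{Constellations} have no flawed faces and \emph{quasiconstellations} have two. For $p=2$, collapsing the dark faces into edges gives ordinary plane maps.

We write $\res n\in\{0,\dots,p-1\}$ for the residue of~$n$ modulo~$p$. For a family $(a_i)$ and a set~$S$ of indices, $\ba_S$ is the corresponding subfamily and $a_S$ is its sum.

\paragraph{Enumeration.}
A \emph{type} is a tuple $\ba=(a_1,\dots,a_r)$ of positive integers whose sum is a multiple of~$p$. Let $C(\ba)$ count the $p$-hypermaps whose light faces $f_1,\dots,f_r$ have degrees $a_1,\dots,a_r$ and carry one marked corner each. They have $E=\sum_i a_i$ edges, $D=E/p$ dark faces and $V=V(\ba)=E-D-r+2$ vertices. When $V\ge1$, we set
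\begin{equation}\label{eqT}
T(\ba):=\frac{(E-D-1)!}{V!}\prod_{i=1}^r\beta(a_i),\qquad
\beta(n):=(p-1)^{\res n/p}\,\frac{n!}{\lfloor n/p\rfloor!\,\big(n-\lfloor n/p\rfloor-1\big)!}.
\end{equation}
The \emph{formula of slicings} states that $C(\ba)=T(\ba)$ when there are at most two flawed faces. It is due to Tutte~\cite{Tut62} for $p=2$, to Bousquet-M\'elou and Schaeffer~\cite{BMS00} for constellations, and to Collet and Fusy~\cite{CF14} for quasiconstellations.

\paragraph{Combinatorial identities.}
Let $\ba$ be a type with $r\ge2$ and $a_1\ge2$. We set $R:=\{3,\dots,r\}$ and $\tilde\ba:=(a_1-1,a_2+1,\ba_R)$. The \emph{transfer identity} reads
\begin{equation}\label{eqtr}
\big(a_1-\lceil a_1/p\rceil\big)\,(a_2+1)\,C(\ba)=(\tilde a_1+1)\,\big(\tilde a_2-\lceil\tilde a_2/p\rceil\big)\,C(\tilde\ba).
\end{equation}
In~\cite{BK}, it is proved bijectively when $\ba$ is congruent modulo~$p$ to (i) $(k,-k,0,\dots,0)$ or (ii) $(1,0,-1,0,\dots,0)$, up to the order of $f_3,\dots,f_r$. The case (iii) $(0,-1,1,0,\dots,0)$ is left open there. The right hypothesis turns out to be the following: there exist integers $\eps_3,\dots,\eps_r$ such that
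\begin{equation}\label{star}\tag{$\star$}
\res{a_2+a_S}=\res{a_2}+\eps_S\qquad\text{for every }S\subseteq R.
\end{equation}
In other words, one can choose $\eps_i\equiv a_i \bmod p$ so that the negative ones sum to at least $-\res{a_2}$ and the positive ones to at most $p-1-\res{a_2}$.

\begin{thm}[Range of the transfer identity]\label{thmrange}
If $\ba$ satisfies~\eqref{star}, then~\eqref{eqtr} holds, and the involution~$\Phi$ of Theorem~\ref{thminvol} specializes into a bijection proving it.

Conversely, fix~$r$ and residues modulo~$p$ that violate~\eqref{star}. Among the types with these residues and $\max_i a_i\le L$, the proportion satisfying~\eqref{eqtr} tends to~$0$ as $L\to\infty$.
\end{thm}

Condition~\eqref{star} is automatic when at most one of $f_3,\dots,f_r$ is flawed, so it covers (i), (ii) and~(iii). It also allows many flawed faces: for $p=7$, take the residues $(2,3,1,1,1,6)$ and $\eps=(1,1,1,-1)$. The converse has to allow for exceptions, since~\eqref{eqtr} is trivial when $a_1=a_2+1$.

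Without any hypothesis on the degrees, a quadratic term appears. Let $\bu$ be a tuple of positive integers whose sum has residue~$j$. If $j\ge1$, let $\hC(\bu)$ count the hypermaps with numbered and marked light faces of degrees~$\bu$, one dark face of degree~$j$, and all other dark faces of degree~$p$. If $j=0$, we view a distinguished vertex as a dark face of degree~$0$ and set $\hC(\bu):=V(\bu)\,C(\bu)$.

\begin{thm}[Transferring one degree in an arbitrary type]\label{thmquad}
For every type with $r\ge2$ and $a_1\ge2$,
\begin{equation}\label{eqquad}
C(\ba)=\frac{a_2}{a_2+1}\,C(\tilde\ba)+\sum_{S\subseteq R}\res{a_2+a_S}\;\hC\big(\tilde a_1,\ba_{R\setminus S}\big)\,\hC\big(a_2,\ba_S\big).
\end{equation}
\end{thm}

A version with arbitrary dark degrees is given in~\eqref{eqgen}.

\paragraph{The range of the counting formula.}
For a type with $k$ flawed faces, we set $w:=\frac1p\sum_i\res{a_i}$. This integer is~$0$ if $k=0$, and lies between~$1$ and $k-1$ otherwise.

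\begin{thm}[Range of the formula of slicings]\label{thmslic}
Every type with $V(\ba)\ge1$ satisfies $C(\ba)\le T(\ba)$. Equality holds if and only if $w\le1$ or $w=k-1$.
\end{thm}

The formula is thus exact for all types with three flawed faces, and for types with as many as~$p$ of them. For $p=2$, Tutte's formula strictly overcounts as soon as there are four odd faces. As an example with $p=3$, we have $C(2,2,2)=T(2,2,2)=32$, whereas $C(1,1,2,2)=32$ and $T(1,1,2,2)=48$.

\paragraph{Methodology.}
The involution of~\cite{BK} moves from~$f_1$ to~$f_2$ an edge that starts a geodesic toward a given corner of~$f_2$. The difficulty beyond cases (i) and~(ii) is that the number of such edges may depend on the hypermap. We therefore move other edges too. The two geodesics issued from the ends of an edge enclose a region, which has to travel with the edge. This is possible under a metric condition on the rest of the hypermap, and~\eqref{star} forces that condition for a set of exactly $a_1-\lceil a_1/p\rceil$ edges.

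\paragraph{Growth algorithm.}
Every type for which Theorem~\ref{thmslic} gives equality can be reached from a one-face type by our bijections. This proves the formula for these types and extends to them the sampling algorithm of~\cite{BK}.

\paragraph{Related works.}
Transferring degrees between faces goes back to Cori~\cite{Cor75}. The regions between two geodesics are the \emph{slices} of Bouttier and Guitter~\cite{BG12}, adapted to hypermaps by Albenque and Bouttier~\cite{AB25}. The enumeration formulas of the latter are the input for Section~\ref{secarb}. In particular, we obtain Theorem~\ref{thmquad} through generating series, and we do not have a single slit-slide-sew operation for it. Its shape was suggested by the genus zero relations of topological field theory~\cite{Dub96}. Louf~\cite{Lou19} proved other quadratic identities by sliding along paths. For $p=2$ and four or more odd faces, Bouttier, Guitter and Miermont~\cite{BGM22} express $C(\ba)$ as a multiple sum. For general~$p$, these numbers have been studied in connection with topological recursion; see~\cite{DM13}.

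\paragraph{Organization of the paper.}
Section~\ref{secprel} sets up the notions we need. Section~\ref{secbij} contains the bijections, from which we get the first half of Theorem~\ref{thmrange} and the equalities in Theorem~\ref{thmslic}. Section~\ref{secarb} treats arbitrary types and completes the proofs. Section~\ref{secsample} is about sampling.

\section{Preliminaries}\label{secprel}

In this section, dark faces may have any degrees.

\paragraph{Edge orientation and paths.}
Every edge~$e$ is oriented, from~$e^-$ to~$e^+$, so that its light face is on its left. Paths follow the orientation and may be empty. A path~$\pi$ has length~$[\pi]$, origin~$\pi^-$ and end~$\pi^+$, and is a \emph{geodesic} if no path from~$\pi^-$ to~$\pi^+$ is shorter. Face contours are closed paths, so any vertex of a hypermap can be reached from any other.

\paragraph{Defects.}
Fix a vertex~$v$ and let $d(u)$ be the length of a geodesic from~$u$ to~$v$. The \emph{defect} of an edge is
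\[
\delta(e):=1+d(e^+)-d(e^-)\ge0 .
\]
The geodesics to~$v$ are the paths to~$v$ made of edges of defect~$0$. The defects around any face sum to the degree of that face. In a $p$-hypermap, we thus have $0\le\delta(e)\le p$.

\paragraph{Lightest geodesics.}
As in~\cite{BK}, the \emph{lightest geodesic} from a light corner to~$v$ is the leftmost one. At each vertex before~$v$, it turns clockwise from the edge by which it arrived (initially, from the corner) and takes the first outgoing edge of defect~$0$. It is the only geodesic from which no edge of defect~$0$ leaves on the left.

Fix a light face~$f_1$. For an edge~$e$ of~$f_1$, let $\gamma^-$ and~$\gamma^+$ be the lightest geodesics from the corners of~$f_1$ that precede and follow~$e$. If $\delta(e)=0$, then $\gamma^-=e\,\gamma^+$ and we set $\Delta(e):=\varnothing$. Otherwise, $e$ and the parts of~$\gamma^\pm$ up to their first common vertex form a simple cycle. We then let $\Delta(e)$ be the set of faces that this cycle separates from~$f_1$.

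\begin{lem}\label{lemtree}
Two lightest geodesics from corners of~$f_1$ to~$v$ coincide from their first common vertex on. The sets~$\Delta(e)$, for the edges~$e$ of~$f_1$, partition the faces other than~$f_1$, and
\begin{equation}\label{eqflux}
\delta(e)=\sum_{f\in\Delta(e)\text{ dark}}\deg f-\sum_{f\in\Delta(e)\text{ light}}\deg f .
\end{equation}
\end{lem}

\begin{proof}
Suppose that two such geodesics leave a vertex~$u$ by different edges $g$ and~$g'$. Followed until they meet again, they form a simple cycle on which $d\le d(u)$. Before~$u$, they only visit vertices where $d>d(u)$, so both reach~$u$ from the side of the cycle containing~$f_1$. Turning clockwise, both then meet $g$ and~$g'$ in the same order, a contradiction.

The union of these geodesics is therefore a tree directed toward~$v$. Complete it into a spanning tree by choosing an outgoing edge of defect~$0$ at each remaining vertex. An edge of~$f_1$ lies in this tree exactly when its defect is~$0$. The edges outside the tree form a spanning tree of the dual map, and the nonempty sets~$\Delta(e)$ are its branches at~$f_1$. This gives the partition.

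For~\eqref{eqflux}, write each degree as a sum of defects. The edges inside the cycle cancel out, and the edges of the cycle other than~$e$ have defect~$0$.
\end{proof}

\paragraph{Slices and bands.}
A \emph{piece} is a plane map with oriented edges and an outer face, subject to two conditions. First, each inner face is either light and on the left of all its edges, or dark and on the right of all its edges. Second, the outer contour consists of two paths with the same origin and the same end: the \emph{dark side}, which has the outer face on its left, and the \emph{light side}, which has it on its right. The two sides may share vertices and edges. In the next two definitions, paths and geodesics are taken within the piece. See Figure~\ref{figpieces}.

A \emph{slice} is a piece whose dark side is an edge~$e$ followed by a geodesic~$A'$, and whose light side~$B'$ is the only geodesic between its ends. In particular, $[B']\le[A']+1$, and $A'$ and~$B'$ coincide from their first common vertex on.

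A \emph{band} is a piece with light side~$A$ and dark side split into three paths $F_1\,B\,F_2$, such that $[B]\le[A]+1$ and
\begin{itemize}
\item[(B1)] $A$ is the only geodesic between its ends, and $B$ is a geodesic;
\item[(B2)] every path from~$A^-$ to~$B^+$, and every path from~$B^-$ to~$A^+$, is longer than~$A$.
\end{itemize}
In a band, $A$ and~$B$ have no common vertex. Indeed, such a vertex would give two paths as in~(B2) of total length $[A]+[B]\le2[A]+1$. A band and a slice \emph{match} if $[A]=[A']$ and $[B]=[B']$.

The \emph{reflection}~$\bar\fb$ of a piece~$\fb$ is its mirror image with all edges reversed, so that light faces stay on the left. If $\fb$ is a band, then $\bar\fb$ has sides $\bar A$ and $\bar F_2\,\bar B\,\bar F_1$. It is again a band, since the two halves of~(B2) are exchanged.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth,thick,scale=.85]
\foreach \x/\lo/\hi/\la/\lb/\na in {0/{F_1}/{F_2}/{A}/{B}/{\fb}, 8/{\bar F_2}/{\bar F_1}/{\bar A}/{\bar B}/{\bar\fb}}{
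\begin{scope}[xshift=\x cm]
\fill[black!8] (0,0) rectangle (2.6,2.2);
\draw[->] (2.6,0)--node[below]{$\lo$}(0,0);
\draw[->] (0,0)--node[left]{$\lb$}(0,2.2);
\draw[->] (0,2.2)--node[above]{$\hi$}(2.6,2.2);
\draw[->] (2.6,0)--node[left]{$\la$}(2.6,2.2);
\node at (1.1,1.1){$\na$};
\fill[black!8] (3.3,0)--(4.7,0)--(4,1.4)--cycle;
\draw[->] (4.7,0)--node[below]{$e$}(3.3,0);
\draw (3.3,0)--node[left]{$A'$}(4,1.4);
\draw (4.7,0)--node[right]{$B'$}(4,1.4);
\draw[->] (4,1.4)--(4,2.2);
\node at (4,.45){$\fs$};
\end{scope}}
\draw[<->] (5.6,1.1)--node[above]{$\Phi$}(6.9,1.1);
\end{tikzpicture}
\caption{A band and a slice. Sewing $A$ to~$A'$ and $B$ to~$B'$ leaves one light face at the bottom and one at the top. The involution reflects the band and keeps the slice.}
\label{figpieces}
\end{figure}

\section{Bijective interpretation}\label{secbij}

\subsection{Slitting and sewing}\label{secsss}

We consider triples $(\m,c,e)$, where $\m$ is a hypermap with any dark degrees, $c$ is a corner of a light face~$f_2$, and $e$ is an edge of another light face~$f_1$. Defects are taken with respect to the vertex~$v$ of~$c$. By Lemma~\ref{lemtree}, exactly one edge of~$f_1$ satisfies $f_2\in\Delta(e)$. We call it the \emph{facing edge}.

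\paragraph{Slitting.}
Assume that $e$ is not the facing edge. Prolong $\gamma^-$ and~$\gamma^+$ into~$f_1$ through their starting corners, and into~$f_2$ through~$c$. Since $f_2\notin\Delta(e)$, their common part stays out of~$\Delta(e)$. We may thus slit along both, keeping $\gamma^+$ on the left of~$\gamma^-$ along the common part. Each slit path gets a light (left) copy and a dark (right) copy, and $\m$ falls into two pieces.
\begin{itemize}
\item The piece~$\fs$ has inner faces~$\Delta(e)$. Its dark side is~$e$ followed by the dark copy~$A'$ of~$\gamma^+$, and its light side is the light copy~$B'$ of~$\gamma^-$. If $\delta(e)=0$, it is just a path.
\item The piece~$\fb$ has all the other faces except $f_1$ and~$f_2$. Its light side is the light copy~$A$ of~$\gamma^+$. Its dark side is $F_1\,B\,F_2$, where $F_1$ is the contour of~$f_1$ without~$e$, $B$ is the dark copy of~$\gamma^-$, and $F_2$ is the contour of~$f_2$ starting from~$c$.
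\end{itemize}
Note that $\delta(e)=[A]+1-[B]$, and that $A^+$ and~$B^+$ are distinct copies of~$v$.

\begin{lem}\label{lemslit}
The piece~$\fs$ is a slice and $\fb$ satisfies~\textup{(B1)}. In~$\fb$, every path from~$A^-$ to~$B^+$ is longer than~$A$, and every path from~$B^-$ to~$A^+$ has length at least~$[B]$.
\end{lem}

\begin{proof}
A path in either piece projects to a path of the same length in~$\m$. This shows that $A$, $A'$, $B$, $B'$ are geodesics, and gives the last assertion.

Take a path in~$\fb$ from~$A^-$ to~$A^+$ or~$B^+$, of length at most~$[A]$. It projects to a geodesic to~$v$, so it only uses edges of defect~$0$. An edge of~$\fb$ that branches off~$A$ comes from an edge leaving~$\gamma^+$ on the left, which has positive defect. The path is therefore~$A$. The same argument with~$\gamma^-$ shows that $B'$ is the only geodesic between its ends in~$\fs$.
\end{proof}

We say that $e$ is \emph{transferable} if it is not the facing edge and $\fb$ is a band. By Lemma~\ref{lemslit}, the latter condition amounts to the following:
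\begin{equation}\label{eqtransf}
\text{every path from~$B^-$ to~$A^+$ in~$\fb$ has length at least }[B]+\delta(e).
\end{equation}
Edges of defect~$0$ are always transferable. Let $\cH$ be the set of triples $(\m,c,e)$ with $e$ transferable.

\paragraph{Sewing.}
Given a band and a matching slice, we identify $A$ with~$A'$ and $B$ with~$B'$. To see that the result is a plane map, draw the pieces side by side and join corresponding vertices by auxiliary edges. Since $A$ and~$B$ are disjoint simple paths, each vertex of the band receives at most one auxiliary edge. These edges thus form a forest, which we contract before squeezing the resulting digons.

Two new faces remain: $f_1$ with contour~$e\,F_1$, and $f_2$ with contour~$F_2$. We shade them light, and let $c$ be the corner of~$f_2$ at which $F_2$ starts. This gives a triple $(\m,c,e)$.

\begin{prop}\label{propsew}
Slitting and sewing are inverse bijections between~$\cH$ and the set of matching pairs made of a band and a slice.
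\end{prop}

\begin{proof}
Slitting sends~$\cH$ to matching pairs, and sewing undoes it. Conversely, sew a matching pair $(\fb,\fs)$. For a vertex~$u$ of~$\fs$, let $\lambda(u)$ be the distance in~$\fs$ from~$u$ to the common end of~$A'$ and~$B'$. For a vertex~$u$ of~$\fb$, let $\lambda(u)$ be the distance in~$\fb$ from~$u$ to the set $\{A^+,B^+\}$.

At a vertex of any of the paths $A$, $B$, $A'$, $B'$, the value of~$\lambda$ is the remaining length of that path. For $A'$ and~$B'$, this holds because they are geodesics. For $A$ and~$B$, it follows from (B1), (B2) and $[B]\le[A]+1$. Hence $\lambda$ is well defined on~$\m$. It vanishes at~$v$ and drops by at most~$1$ along each edge, so $\lambda\le d$. Paths in the pieces project to~$\m$, so $d\le\lambda$. Thus $\lambda=d$, and both seams are geodesics to~$v$.

Suppose that an edge of~$\fb$ of defect~$0$ branches off~$A$. As $\lambda=d$, it extends to a path in~$\fb$ from~$A^-$ to~$A^+$ or~$B^+$, of length~$[A]$ and different from~$A$. This contradicts (B1) or~(B2). Likewise, no edge of~$\fs$ of defect~$0$ branches off~$B'$.

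An edge leaving the seam~$A$ on its left is an edge of~$\fb$ branching off~$A$. An edge leaving the seam~$B$ on its left is either an edge of~$\fs$ branching off~$B'$ or, at a vertex common to $A'$ and~$B'$, an edge of~$\fb$ branching off~$A$. The seams are therefore the lightest geodesics $\gamma^+$ and~$\gamma^-$. It follows that $\Delta(e)$ is the set of inner faces of~$\fs$, which does not contain~$f_2$, and that slitting returns $(\fb,\fs)$.
\end{proof}

\subsection{Face of degree two or more}\label{sectwo}

\paragraph{Involution.}
We define $\Phi(\m,c,e)=(\tilde\m,\tilde c,\tilde e)$ for $(\m,c,e)\in\cH$ in three steps.
\begin{description}
\item[1. Slitting.] Slit~$\m$ along $\gamma^-$ and~$\gamma^+$ into a band~$\fb$ and a slice~$\fs$.
\item[2. Reflecting.] Replace~$\fb$ with~$\bar\fb$, and leave~$\fs$ as it is.
\item[3. Sewing.] Sew $\bar\fb$ and~$\fs$. Call $\tilde f_2$ the face of~$\tilde e$, whose contour is $\tilde e\,\bar F_2$. Call $\tilde f_1$ the face of~$\tilde c$, whose contour is~$\bar F_1$.
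\end{description}
All other faces keep their labels and marked corners, if they have any.

\begin{thm}\label{thminvol}
The mapping $\Phi\colon\cH\to\cH$ is an involution. It preserves the defect of the distinguished edge, and satisfies $\deg\tilde f_1=\deg f_1-1$ and $\deg\tilde f_2=\deg f_2+1$. Every other face keeps its shade and its degree.
\end{thm}

\begin{proof}
Reflection is an involution on bands that preserves $[A]$ and~$[B]$, hence also $[A]+1-[B]$. We conclude by Proposition~\ref{propsew}.
\end{proof}

\begin{rem}
When $\delta(e)=0$, the slice is a path and $\Phi$ slides the two copies of~$\gamma^-$ by one unit. This is the involution of~\cite{BK} for two distinct faces, up to a mirror image: there, the orientation convention is switched instead.
\end{rem}

\paragraph{Specialization.}
Let $\ba$ satisfy~\eqref{star}. We set $\xi:=\res{a_2}$ and $\nu:=\sum_{i\in R}\max(-\eps_i,0)$, so that
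\begin{equation}\label{eqbounds}
0\le\xi-\nu\le\xi+\eps_S\le p-1\qquad\text{for every }S\subseteq R.
\end{equation}
Given a corner~$c$ of~$f_2$, an edge of~$f_1$ is called \emph{low} if it is not the facing edge and its defect is at most~$\nu$.

\begin{lem}\label{lemlow}
For every $p$-hypermap of type~$\ba$ and every corner~$c$ of~$f_2$, there are exactly $a_1-\lceil a_1/p\rceil$ low edges, and all of them are transferable.
\end{lem}

\begin{proof}
For an edge~$e$ of~$f_1$, let $S(e):=\{i\in R: f_i\in\Delta(e)\}$. These sets partition~$R$. If $e$ is not the facing edge, then \eqref{eqflux} gives $\delta(e)\equiv-\eps_{S(e)}\bmod p$. Since $0\le\delta(e)\le p$, the bounds~\eqref{eqbounds} leave two possibilities:
\[
\delta(e)=-\eps_{S(e)}\le\nu\qquad\text{or}\qquad\delta(e)=p-\eps_{S(e)}>\nu .
\]
The facing edge has $1\le\delta(e)\le p$ and $\delta(e)\equiv-\xi-\eps_{S(e)}$, so that $\delta(e)=p-\xi-\eps_{S(e)}$. Let $h$ be the number of edges of~$f_1$ that are not low. Summing the defects around~$f_1$ gives $a_1=ph-(\xi+\eps_R)$. By~\eqref{eqbounds}, $h=\lceil a_1/p\rceil$.

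Now let $e$ be low, and let $\pi$ be a geodesic from~$B^-$ to~$A^+$ in~$\fb$. In the outer face of~$\fb$, add an edge from~$A^+$ to~$B^-$ that closes $B\,F_2$ into a new light face, of degree $[B]+a_2+1$. Together with~$\pi$, this edge forms a simple directed cycle having the new face on its left. On that side, the light degrees minus the dark degrees sum to the length $[\pi]+1$ of the cycle. Hence
\[
[\pi]-[B]\equiv a_2+a_S\equiv\xi+\eps_S\bmod p,
\]
where $S$ indexes the inner light faces of~$\fb$ on that side. In particular, $S$ is disjoint from~$S(e)$. By Lemma~\ref{lemslit}, $[\pi]-[B]$ is nonnegative, so it is at least its residue $\xi+\eps_S$. Finally, \eqref{eqbounds} applied to $S\cup S(e)$ gives $\xi+\eps_S\ge-\eps_{S(e)}=\delta(e)$. This is~\eqref{eqtransf}.
\end{proof}

\begin{proof}[Proof of the first half of Theorem~\ref{thmrange}]
As $\tilde a_1+a_2+a_R\equiv-1\bmod p$, we have
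\[
\res{\tilde a_1+a_S}=p-1-\res{a_2+a_{R\setminus S}}=\res{\tilde a_1}+\eps_S .
\]
So $\tilde\ba$ satisfies~\eqref{star} with the roles of the first two faces exchanged, for the same~$\eps_i$ and the same~$\nu$.

We now mark corners in $f_3,\dots,f_r$ only. Let $\cM$ be the set of $p$-hypermaps of type~$\ba$ with a corner~$c$ in~$f_2$ and a low edge in~$f_1$. Let $\tilde\cM$ be the set of $p$-hypermaps of type~$\tilde\ba$ with a corner~$\tilde c$ in~$\tilde f_1$ and a low edge in~$\tilde f_2$. By Lemma~\ref{lemlow}, both sets consist of transferable triples, and
\[
|\cM|=\big(a_1-\lceil a_1/p\rceil\big)\frac{C(\ba)}{a_1},\qquad
|\tilde\cM|=\big(\tilde a_2-\lceil\tilde a_2/p\rceil\big)\frac{C(\tilde\ba)}{\tilde a_2}.
\]
Since $\Phi$ preserves defects, it exchanges $\cM$ and~$\tilde\cM$. Multiplying by $a_1\tilde a_2$ gives~\eqref{eqtr}.
\end{proof}

In case~(iii), we have $\nu=p-1$, so the low edges are all the edges of defect less than~$p$ other than the facing edge.

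\subsection{Face of degree one}\label{secone}

To create faces, we use the construction of \cite[Section~3.3]{BK}. It is stated there for at most two flawed faces, so we check that this restriction is not needed.

\begin{prop}\label{propone}
There is a bijection~$\Psi$ between
\begin{itemize}
\item hypermaps with a vertex~$v$ and an edge~$e$ of defect~$0$ with respect to~$v$;
\item hypermaps with a distinguished light face~$\tilde f_2$ of degree~$1$ and a corner~$\tilde c$ in another light face~$\tilde f_1$.
\end{itemize}
The light face~$f_1$ of~$e$ becomes~$\tilde f_1$ and loses one degree, the face~$\tilde f_2$ is new, and the other faces are preserved.
\end{prop}

\begin{proof}
Call \emph{pinched band} a piece with light side~$A$ and dark side~$F_1B$ that satisfies~(B1) and $[B]=[A]+1$, and in which $A$ and~$B$ share only their final vertex.

Given $(\m,v,e)$, slit along $\gamma^-=e\,\gamma^+$ without splitting~$v$, and erase the dangling light copy of~$e$. The proof of Lemma~\ref{lemslit} shows that we get a pinched band. Conversely, sew~$A$ to the last $[A]$ edges of~$B$, and let $e$ be the first edge of~$B$. As in Proposition~\ref{propsew}, the distance to~$A^+$ in the piece becomes the distance to~$v$, and $B$ becomes the lightest geodesic. The first set is thus in bijection with pinched bands.

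Given an element of the second set, slit along the lightest geodesic from the corner of~$\tilde f_2$ to~$\tilde c$. Let $\bar A$ be its light copy, and let $\bar B$ be the edge of~$\tilde f_2$ followed by its dark copy. These two paths share only their origin. By the proof of Lemma~\ref{lemslit}, $\bar A$ is the only geodesic between its ends and $\bar B$ is a geodesic. We thus get the reflection of a pinched band.

Conversely, in such a reflection, sew~$\bar A$ to the last $[A]$ edges of~$\bar B$. The first edge of~$\bar B$ becomes a loop enclosing~$\tilde f_2$. Every path from the common origin to $\{\bar A^+,\bar B^+\}$ other than~$\bar A$ is longer than~$\bar A$. So the distance~$\lambda$ to this set equals the remaining length along~$\bar A$, and along~$\bar B$ after its first edge. As in Proposition~\ref{propsew}, $\lambda$ becomes the distance to the vertex of~$\tilde c$, and the seam becomes the lightest geodesic. The second set is thus in bijection with reflected pinched bands.
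\end{proof}

Consider a type $(a_1,\ba_R)$ with $a_1\ge2$ and $\sum_{i\in R}\res{a_i}\le p-1$. For any vertex~$v$, by~\eqref{eqflux}, an edge of~$f_1$ of positive defect has defect $p-\sum_{f_i\in\Delta(e)}\res{a_i}$. Summing as in Lemma~\ref{lemlow}, we find $\lceil a_1/p\rceil$ such edges. Proposition~\ref{propone} then gives
\begin{equation}\label{eqone}
\big(a_1-\lceil a_1/p\rceil\big)\,V(a_1,\ba_R)\,C(a_1,\ba_R)=a_1\,C(a_1-1,1,\ba_R).
\end{equation}

\subsection{Recovering the counting formula}\label{secpath}

We show that $C(\ba)=T(\ba)$ when $w\le1$ or $w=k-1$. Directly from~\eqref{eqT},
\[
\beta(1)=(p-1)^{1/p},\qquad\frac{\beta(n)}{\beta(n-1)}=(p-1)^{1/p}\,\frac{n}{n-\lceil n/p\rceil}\quad(n\ge2),
\]
so $T$ satisfies \eqref{eqtr} and~\eqref{eqone} for all types. Moreover, $C$ and~$T$ agree on the one-face type $(E)$, where both count $p$-ary trees with $D$ nodes \cite[Section~1]{BK}.

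It remains to go from $(E)$ to~$\ba$ by moving one degree at a time. Each move has to satisfy~\eqref{star}, or the hypothesis of~\eqref{eqone} if it creates a face. We regard absent faces as having degree~$0$.
\begin{itemize}
\item \emph{Case $w=0$.} Use one face as a reservoir and fill the others one after another, as in~\cite{BK}. The faces not involved in a move are never flawed, so we take all $\eps_i=0$.

\item \emph{Case $w=1$.} Assume that $f_r$ is flawed. First build the constellation type with degrees $a_i-\res{a_i}$ for $i<r$, and $a_r-\res{a_r}+p$. Then move $\res{a_i}$ degrees from~$f_r$ to each~$f_i$. At any time, the residues of the faces other than~$f_r$ sum to the number of degrees moved so far, which is at most $p-1$. We take these residues as the~$\eps_i$.

\item \emph{Case $w=k-1$.} Here $\sum_i\res{-a_i}=p$. Assume that $f_r$ is flawed. First build the constellation type with degrees $a_i+\res{-a_i}$ for $i<r$, and $a_r-\res{a_r}$. Then move $\res{-a_i}$ degrees from each~$f_i$ to~$f_r$, which makes $\res{a_r}$ moves in total. At any time, the residue of the receiving face~$f_r$ is the number of degrees moved so far. We let $-\eps_i$ be the number of degrees already taken from~$f_i$. If $f_r$ is initially absent, it is created by the first move, when no face is flawed.
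\end{itemize}

\section{Arbitrary types}\label{secarb}

\subsection{The quadratic identity}

Give a weight~$t$ to each vertex, and weights $t^\circ_n$ and~$t^\bullet_n$ to each non-distinguished light and dark face of degree~$n$. Let
\[
x(z)=\sum_{h\ge0}s_h\,z^{1-h},\qquad y(z)=z^{-1}+\sum_{h\ge0}y_h\,z^h,
\]
where $s_h$ and~$y_h$ are the power series in the weights determined by
\begin{equation}\label{eqsys}
s_h=t\,\mathbf 1_{h=0}+\sum_{n\ge1}t^\bullet_n\,[z^{1-h}]\,y(z)^{n-1},\qquad
y_h=\sum_{n\ge1}t^\circ_n\,[z^h]\,x(z)^{n-1}.
\end{equation}
They have nonnegative coefficients. We write $X_a(i):=[z^i]\,x(z)^a$, and $s_h:=0$ for $h<0$.

Let $W(a,b)$ be the series of hypermaps with two marked light faces of degrees $a$ and~$b$. Let $H_j(a)$ be the series of hypermaps with a marked light face of degree~$a$ and a distinguished dark face of degree~$j$ without a marked corner. For $j=0$, this dark face is replaced with a distinguished vertex of weight~$1$. Albenque and Bouttier prove bijectively (see \cite[Section~1.3]{AB25}) that, for $a,b,j\ge1$,
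\begin{equation}\label{eqAB}
W(a,b)=\sum_{i\ge1}i\,X_a(i)X_b(-i),\qquad H_0(a)=X_a(0),\qquad H_j(a)=\sum_{i\ge1}\frac ij\,X_a(i)\,[z^{-i}]\,y(z)^j .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thmquad}]
We first prove that, for $a,b\ge1$ and arbitrary weights,
\begin{equation}\label{eqgen}
W(a+1,b)=\frac b{b+1}\,W(a,b+1)+\sum_{j,j'\ge0}j'\,t^\bullet_{j+j'+1}\,H_j(a)\,H_{j'}(b).
\end{equation}
Set $Y(i,i'):=i'\,s_{i+i'+1}\,X_a(i)\,X_b(i')$. Expanding $x^{a+1}=x\cdot x^a$ in~\eqref{eqAB} gives
\[
W(a+1,b)=-\sum_{i\ge0}\ \sum_{i'\le-1}Y(i,i'),
\]
since $i'\le-1$ and $i+i'+1\ge0$ force $i\ge0$. Next, the coefficient of~$z^{-i}$ in the identity $x\cdot z\partial_z x^b=\frac b{b+1}\,z\partial_zx^{b+1}$ reads
\[
\sum_{i'\in\mathbb Z}i'\,s_{i+i'+1}X_b(i')=-\frac b{b+1}\,i\,X_{b+1}(-i).
\]
Multiply this by $X_a(i)$, sum over $i\ge0$, and add the previous display. We obtain
\begin{equation}\label{eqmid}
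W(a+1,b)-\frac b{b+1}\,W(a,b+1)=\sum_{i\ge0}\ \sum_{i'\ge1}Y(i,i').
\end{equation}

Let $\zeta$ be the power series in~$\omega$ such that $\zeta=\omega\,\zeta\,y(\zeta)$. Lagrange inversion gives $[\omega^j]\zeta^i=\frac ij[z^{-i}]y^j$ for $j\ge1$. Hence $H_j(a)=\sum_{i\ge0}X_a(i)\,[\omega^j]\zeta^i$ for every $j\ge0$. For $i\ge0$, $i'\ge1$ and $n\ge0$,
\[
\sum_{j+j'=n}j'\,\big([\omega^j]\zeta^i\big)\big([\omega^{j'}]\zeta^{i'}\big)
=[\omega^n]\,\zeta^i\,\omega\partial_\omega\zeta^{i'}
=\frac{i'\,n}{i+i'}\,[\omega^n]\zeta^{i+i'}=i'\,[z^{-i-i'}]\,y^n ,
\]
while the left-hand side vanishes for $i'=0$. Multiplying by $t^\bullet_{n+1}$ and summing over~$n$ yields $i's_{i+i'+1}$, by~\eqref{eqsys}. The sum in~\eqref{eqgen} is therefore the right-hand side of~\eqref{eqmid}, and \eqref{eqgen} follows.

Now take $a=\tilde a_1$ and $b=a_2$. Apply $\prod_{i\in R}a_i\,\partial/\partial t^\circ_{a_i}$ to~\eqref{eqgen}, and evaluate at
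\begin{equation}\label{eqspec}
t=1,\qquad t^\circ_n=0,\qquad t^\bullet_n=\mathbf 1_{n=p}.
\end{equation}
The Leibniz rule produces a sum over the set~$S$ of derivatives acting on $H_{j'}(b)$. We have $j+j'=p-1$, and the light and dark degrees of a hypermap have the same sum. So only $j'=\res{a_2+a_S}$ contributes, and we get~\eqref{eqquad}.
\end{proof}

\subsection{Merging two faces}

Fix $a,b\ge1$ and $n=a+b$. On the polytope $\Pi_n:=\{\bdel\in[0,p]^n:\sum_i\delta_i=n\}$, we define
\[
\phi(\bdel):=\binom na^{-1}\sum_{I\subseteq\{1,\dots,n\},\ |I|=a}\max\big(a-\delta_I,\,0\big).
\]
This function is convex and symmetric. A vertex of~$\Pi_n$ has at most one coordinate in the open interval $(0,p)$, so it is a permutation of $(p,\dots,p,\res n,0,\dots,0)$. Hence $\phi$ takes the same value~$\phi^*$ at all vertices, and $\phi\le\phi^*$ on~$\Pi_n$.

\begin{lem}\label{lemmerge}
Let $\bu$ be a tuple of $\ell\ge0$ positive integers. Let $N$ stand for~$C$ if $(n,\bu)$ is a type, and for~$\hC$ otherwise. If $N(n,\bu)=0$, then $N(a,b,\bu)=0$. Otherwise, let $V$ be the number of vertices of the hypermaps counted by $N(n,\bu)$. There is then a random point~$\bdel$ of~$\Pi_n$ such that
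\begin{equation}\label{eqmerge}
N(a,b,\bu)=V\,N(n,\bu)\;\mathbb E\big[\phi(\bdel)\big].
\end{equation}
It has at most $\ell$ coordinates in $(0,p)$ if $N=C$, and at most $\ell+1$ if $N=\hC$. Moreover,
\begin{equation}\label{eqphi}
\phi^*=\frac{\beta(a)\,\beta(b)}{\beta(n)}.
\end{equation}
\end{lem}

\begin{proof}
Set $t^\bullet_h=0$ for $h>p$, so that $s_h=0$ for $h>p$ by~\eqref{eqsys}. Expanding~\eqref{eqAB} and symmetrizing, we get two sums over the integer points of~$\Pi_n$:
\[
H_0(n)=\sum_{\bdel}\prod_{i=1}^ns_{\delta_i},\qquad W(a,b)=\sum_{\bdel}\phi(\bdel)\prod_{i=1}^ns_{\delta_i}.
\]
Apply $\prod_iu_i\,\partial/\partial t^\circ_{u_i}$. If $N=\hC$, also apply $\partial/\partial t^\bullet_j$, where $j$ is the residue of $n+\sum_iu_i$. Then evaluate at~\eqref{eqspec}. The left-hand sides become $V N(n,\bu)$ and $N(a,b,\bu)$. The product $\prod_is_{\delta_i}$ becomes a nonnegative weight, which we normalize into the law of~$\bdel$. This gives the first assertion and~\eqref{eqmerge}.

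At~\eqref{eqspec}, we have $y=z^{-1}$ and $x=z+z^{1-p}$. So each factor $s_{\delta_i}$ with $0<\delta_i<p$ must receive a derivative, which bounds the number of such factors.

For~\eqref{eqphi}, take $\bu$ empty if $p$ divides~$n$, and $\bu=(p-\res n)$ otherwise. Then $\bdel$ is always a vertex of~$\Pi_n$. The types $(a,b,\bu)$ and $(n,\bu)$ have at most three flawed faces, so $C=T$ for both by Section~\ref{secpath}. Substituting~\eqref{eqT} into~\eqref{eqmerge} gives~\eqref{eqphi}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmslic}]
Set $\rho:=C/T$. Since $T(a,b,\bu)=V(n,\bu)\,T(n,\bu)\,\phi^*$, Lemma~\ref{lemmerge} gives
\begin{equation}\label{eqrho}
\rho(a,b,\bu)=\rho(a+b,\bu)\,\frac{\mathbb E[\phi(\bdel)]}{\phi^*}\le\rho(a+b,\bu).
\end{equation}
Merging two faces thus never decreases~$\rho$, and it increases~$V$ by one. Merging all faces shows that $\rho\le1$. In view of Section~\ref{secpath}, it remains to prove that $\rho<1$ when $2\le w\le k-2$.

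We first reduce by merging to the case $r=k=4$ and $w=2$. Unflawed faces can be merged into a flawed one without changing $k$ or~$w$. Suppose that $k\ge5$. We claim that some merge lowers~$k$ and preserves the bounds $2\le w\le k-2$. This is a statement on residues, invariant under negating them, which replaces $w$ with $k-w$. We may thus assume that $w\le k/2$, whence $w\le k-3$. The two smallest nonzero residues then sum to at most~$p$. If their sum is less than~$p$, merging turns $(k,w)$ into $(k-1,w)$. If it equals~$p$, then all nonzero residues equal $p/2$ and $k=2w\ge6$, and merging turns $(k,w)$ into $(k-2,w-1)$. The claim holds in both cases.

So let $r=k=4$ and $w=2$. Number the faces so that $\tau:=\res{a_1}+\res{a_2}\le p$, and use~\eqref{eqrho} with $a=a_1$, $b=a_2$ and $\bu=(a_3,a_4)$. Set $q_i:=\lfloor a_i/p\rfloor$. For $0\le\eta\le\tau$, let $\bdel^\eta\in\Pi_n$ have coordinates $\eta$, $\tau-\eta$, then $q_1+q_2$ times~$p$, then zeros. The points $\bdel^0$ and~$\bdel^\tau$ are vertices.

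Choose a set~$I$ made of the first position, $q_1$ positions holding~$p$, and $a_1-q_1-1$ of the final zeros. There are enough zeros because $a_2-q_2\ge1$. The term of~$\phi$ indexed by~$I$ is $\max(\res{a_1}-\eta,0)$, which is not affine on $[0,\tau]$ since $0<\res{a_1}<\tau$. All the other terms are convex. Therefore $\phi(\bdel^\eta)<\phi^*$ for $0<\eta<\tau$.

Finally, take $\eta=p-\res{a_3}$, so that $\tau-\eta=p-\res{a_4}$. By~\eqref{eqsys}, at the point~\eqref{eqspec} and for $i=3,4$,
\[
\frac{\partial s_{p-\res{a_i}}}{\partial t^\circ_{a_i}}=(p-1)\,[z^{\res{a_i}-1}]\big(z+z^{1-p}\big)^{a_i-1}=(p-1)\binom{a_i-1}{q_i}>0 .
\]
Hence $\bdel=\bdel^\eta$ with positive probability, and $\rho<1$.
\end{proof}

\subsection{Necessity of condition~\texorpdfstring{\eqref{star}}{(*)}}

\begin{lem}\label{lemasy}
Let $\bu=(u_0,\dots,u_\ell)$ have fixed length and fixed residues, and let $n$ be its sum. If each $u_i/L$ has a positive limit as $L\to\infty$, then
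\[
\hC(\bu)\sim(p-1)^{-\res n/p}\,\Big(\frac{p-1}p\,n\Big)^{\ell-1}\prod_{i=0}^\ell\beta(u_i).
\]
\end{lem}

\begin{proof}
For $\ell=0$, evaluating~\eqref{eqAB} at~\eqref{eqspec} gives
\[
\hC(n)=\binom n{\lfloor n/p\rfloor}=(p-1)^{-\res n/p}\,\frac{\beta(n)}{n-\lfloor n/p\rfloor}.
\]
For $\ell\ge1$, we merge the first two faces by Lemma~\ref{lemmerge}. At most $\ell$ coordinates of~$\bdel$ lie in $(0,p)$, and redistributing their sum among them produces a vertex of the polytope. Hence $\phi^*-\ell p\le\phi(\bdel)\le\phi^*$. By~\eqref{eqphi} and Stirling's formula, $\phi^*$ is of order~$\sqrt L$. Thus $\mathbb E[\phi(\bdel)]\sim\beta(u_0)\beta(u_1)/\beta(u_0+u_1)$. The numbers of vertices before and after merging are both equivalent to $\frac{p-1}pn$, and the result follows by induction.
\end{proof}

\begin{proof}[Proof of the second half of Theorem~\ref{thmrange}]
Since~\eqref{star} fails, $m:=|R|$ is at least~$2$. We write
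\[
\sigma(S):=\res{a_2+a_S},\qquad K_S:=\hC\big(\tilde a_1,\ba_{R\setminus S}\big)\,\hC\big(a_2,\ba_S\big),\qquad U:=\frac{C(\ba)}{a_1},\qquad\tilde U:=\frac{C(\tilde\ba)}{\tilde a_2}.
\]
The function~$\sigma$ only depends on the residues. Theorem~\ref{thmquad}, applied to~$\ba$ and to $(\tilde a_2,\tilde a_1,\ba_R)$, gives
\[
a_1U-a_2\tilde U=\sum_S\sigma(S)K_S,\qquad(a_2+1)\tilde U-(a_1-1)U=\sum_S\big(p-1-\sigma(S)\big)K_S .
\]
It follows that
\begin{equation}\label{eqU}
U+\tilde U=(p-1)\sum_SK_S,\qquad(a_1+a_2)\,U=\sum_S\big((p-1)a_2+\sigma(S)\big)K_S .
\end{equation}
Furthermore, $p\big(a_1-\lceil a_1/p\rceil\big)=(p-1)a_1-\sigma(R)$ and $p\big(\tilde a_2-\lceil\tilde a_2/p\rceil\big)=(p-1)a_2+\sigma(\varnothing)$. The transfer identity~\eqref{eqtr} is therefore equivalent to
\begin{equation}\label{eqequiv}
(p-1)\sum_S\sigma(S)K_S=\sigma(R)\,U+\sigma(\varnothing)\,\tilde U .
\end{equation}

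Consider a sequence of types with the given residues that satisfy~\eqref{eqtr}, and such that $a_i/L\to\theta_i>0$ for every~$i$. The two tuples in~$K_S$ have sums whose residues add up to $p-1$. By Lemma~\ref{lemasy}, up to a positive factor that does not depend on~$S$, the number~$K_S$ is asymptotic to
\[
\kappa_S(\theta):=(\theta_1+\theta_{R\setminus S})^{m-|S|-1}\,(\theta_2+\theta_S)^{|S|-1}.
\]
By~\eqref{eqU}, $U/(U+\tilde U)\to\theta_2/(\theta_1+\theta_2)$. Passing to the limit in~\eqref{eqequiv}, we see that $\theta$ is a zero of the rational function
\[
G(\theta):=\sum_{S\subseteq R}\bigg(\sigma(S)-\frac{\theta_1\,\sigma(\varnothing)+\theta_2\,\sigma(R)}{\theta_1+\theta_2}\bigg)\,\kappa_S(\theta).
\]

Suppose that $G$ vanishes identically. Its only possible denominators are $\theta_1$, $\theta_2$ and $\theta_1+\theta_2$, so we may restrict it to the hyperplane $\theta_1+\theta_2+\theta_R=0$. There, $\kappa_S=(-1)^{m-1-|S|}(\theta_2+\theta_S)^{m-2}$. These sum to zero, being an $m$-th finite difference of a polynomial of degree $m-2$. We are left with
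\[
\sum_{S\subseteq R}(-1)^{|S|}\,\sigma(S)\,(\theta_2+\theta_S)^{m-2}=0\qquad\text{identically in }\theta_2,\dots,\theta_r .
\]
For $J\subseteq R$ with $|J|\le m-2$, the coefficient of $\theta_2^{m-2-|J|}\prod_{i\in J}\theta_i$ shows that
\[
\mu(J):=\sum_{S\supseteq J}(-1)^{|S\setminus J|}\sigma(S)=0 .
\]
By M\"obius inversion, $\sigma(S)=\sum_{J\supseteq S}\mu(J)=\mu(R)+\sum_{i\in R\setminus S}\mu(R\setminus\{i\})$. This is~\eqref{star} with $\eps_i=-\mu(R\setminus\{i\})$, a contradiction.

So $G$ is not identically zero. Its zeros in $(0,1)^r$, together with the boundary of the cube, form a compact set of Lebesgue measure zero. As $L\to\infty$, the points $\ba/L$ satisfying~\eqref{eqtr} can only accumulate on this set. Since the types with the given residues equidistribute in the cube, the proportion of these points tends to~$0$.
\end{proof}

\section{Uniform sampling}\label{secsample}

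\paragraph{Algorithm.}
Let $\ba$ be a type with $w\le1$ or $w=k-1$. Start from a uniform $p$-hypermap of type~$(E)$, which is encoded by a uniform $p$-ary tree, and perform the moves of Section~\ref{secpath}.
\begin{itemize}
\item If the receiving face already exists, take its marked corner as~$c$. Choose a uniform low edge in the giving face and apply~$\Phi$.
\item Otherwise, choose a uniform vertex~$v$, then a uniform edge of defect~$0$ in the giving face, and apply~$\Psi$.
\end{itemize}
In both cases, we mark the giving face at~$\tilde c$ and the receiving face at a uniform corner, and we forget the distinguished edge.

By Lemma~\ref{lemlow} and Section~\ref{secone}, the number of choices at each move depends only on the current type, and so does the amount of information that we forget. Since $\Phi$ and~$\Psi$ are bijections, every hypermap in the sequence is uniform among those of its type.

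\paragraph{Practical implementation.}
A breadth-first search from~$v$ gives the defects. The lightest geodesics, the facing edge and the reflected band can then be computed in time $O(E)$. There are at most $E+p\le2E$ moves, so the algorithm uses $O(E^2)$ elementary operations.

\end{document}
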